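\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\pr}{\mathsf{pr}}

\title{Testing Bounded Derivative Properties:\\
Tight Bounds for Every Product Distribution and Every Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of testing monotonicity, Lipschitz continuity, and all other
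bounded derivative properties of functions $f:[n]^d\to\R$. The result holds for \emph{every}
product distribution and \emph{every} proximity parameter $\eps$, and is tight up to absolute
constant factors in the number of queries and in $\eps$. The answer is an explicit quantity read off
from one search tree on $[n]^d$.

This improves both main bounds of Chakrabarty, Dixit, Jha and Seshadhri. Their lower bound needs a
stability assumption and does not grow with $1/\eps$, and their upper bound is not optimal for small
$\eps$. Our upper bound is new even for the uniform distribution, where the complexity is
$\Theta(\eps^{-1}\log(\eps n^d))$; the line was the only case known for all $\eps$. The main tool is a
dimension reduction theorem with vertex capacities, which finds violations along lines that are not
concentrated on a few points.
\end{abstract}

\section{Introduction}

A property tester reads a few values of a function. It must decide whether the function has a given
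property, or has to be changed on an $\eps$ fraction of the domain to acquire it. The fraction is
measured by a distribution $\mu$, so the cost of testing depends on the pair $(\mu,\eps)$. We find
this dependence for product distributions on the hypergrid $[n]^d$, and for a class of properties
that contains monotonicity and Lipschitz continuity.

\paragraph{Previous Work.}
For the uniform distribution, Chakrabarty and Seshadhri gave $O(\eps^{-1}d\log n)$-query testers for
both properties~\cite{CS13}. They also proved an $\Omega(\eps^{-1}\log(\eps n^d))$ lower bound for
monotonicity~\cite{CS14}. These bounds separate when $\eps n^d=n^{o(d)}$. Belovs~\cite{Bel18} reproved
the lower bound, and matched it for $d=1$ by improving the tester of Erg\"un et al.~\cite{EKKRV00}.

For product distributions, Ailon and Chazelle~\cite{AC06} gave an $O(2^dH(\mu)/\eps)$-query
monotonicity tester, where $H$ is the entropy. The best bounds we know of are due to Chakrabarty,
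Dixit, Jha and Seshadhri~\cite{CDJS}. Let $\Delta^*(\mu)$ be the sum, over the marginals, of the
expected depth of an optimal binary search tree (BST). They test every bounded derivative property
with $O(\Delta^*(\mu)/\eps)$ queries. They prove a lower bound of $\Omega(\rho\Delta^*(\mu))$ when
$\mu$ is \emph{$(\eps',\rho)$-stable} for some $\eps'=\Theta(\eps)$. This means that
$\Delta^*(\mu')\ge\rho\Delta^*(\mu)$ for all product distributions $\mu'$ within total variation
distance $\eps'$ of $\mu$. The two bounds are a factor $1/(\rho\eps)$ apart, and neither is the right
answer in general.

\subsection{Bounded Derivative Properties}

The following class was introduced in~\cite{CDJS}.

\begin{definition}
A \emph{bounding family} $\B$ consists of numbers $l_r(t)\in\R$ and $u_r(t)\in\R\cup\{\infty\}$ with
$l_r(t)<u_r(t)$, for $r\in[d]$ and $t\in[n-1]$. A function $f:[n]^d\to\R$ belongs to $\cP(\B)$ if
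$l_r(x_r)\le f(x+\mathbf e_r)-f(x)\le u_r(x_r)$ whenever $x_r<n$.
\end{definition}

Monotonicity is the case $(l,u)=(0,\infty)$, and Lipschitz continuity is the case $(l,u)=(-1,1)$.

\begin{definition}
Let $\mu=\prod_r\mu_r$ be known to the tester, and let
$\dist(f)=\min_{g\in\cP(\B)}\Pr_{x\sim\mu}[f(x)\ne g(x)]$. An \emph{$\eps$-tester} accepts every
$f\in\cP(\B)$, and rejects every $f$ with $\dist(f)\ge\eps$, with probability at least $2/3$. The least
number of queries of such a tester, allowing adaptivity and two-sided error, is $Q_\B(\mu,\eps)$.
\end{definition}

\subsection{Main Results}

We first describe the search tree. Discard coordinate values of mass zero. The \emph{median} of an
interval $I$ in coordinate $r$ is the first value $m\in I$ at which the cumulative mass reaches
$\mu_r(I)/2$. The \emph{balance} of $I$ is $p(I)=1-\mu_r(m)/\mu_r(I)$. Splitting recursively at
medians gives the median BST $T_r$~\cite{Meh75}. Our tree interleaves $T_1,\dots,T_d$.

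\begin{definition}[\bf Greedy tree]
The nodes are boxes $P=I_1\times\dots\times I_d$, and the root is the whole grid. If $P$ is not a
point, take the non-singleton $I_r$ of least balance, breaking ties by index. Split it into the values
below its median, the median, and the values above. This gives $P$ a \emph{middle} child and at most
two \emph{side} children. The \emph{weight} $w(P)=p(I_r)\mu(P)$ is the mass of the side children. The
\emph{level} of $P$ is the number of steps into side children on the path from the root to $P$.
Summing over internal nodes, put
\[
\Phi(\mu,\eps)=\sum_{j\ge0}\Big\lfloor\ \sum_{P\text{ at level }j}
\min\Big\{1,\frac{w(P)}{\eps}\Big\}\Big\rfloor .
\]
\end{definition}

Without the floors, $\Phi$ is comparable to the expected number of \emph{distinct} side children
visited by $1/\eps$ random searches. The floors remove the levels of total weight below $\eps$.

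\begin{theorem}\label{thm:ub}{\bf [Main upper bound]}
For every $\B$, every product distribution $\mu$ and every $\eps\in(0,1]$, there is an $\eps$-tester
making $O(\Phi(\mu,\eps/2))$ queries. It is non-adaptive, has one-sided error, and its queries do not
depend on $\B$.
\end{theorem}

\begin{theorem}\label{thm:lb}{\bf [Main lower bound]}
For every $\B$, every product distribution $\mu$ and every $\eps\in(0,1]$, we have
$Q_\B(\mu,\eps)=\Omega(\Phi(\mu,4\eps))$.
\end{theorem}

All hidden constants are absolute. So, up to these constants, all bounded derivative properties are
equally hard, and neither adaptivity nor two-sided error helps. For example, on the $p$-biased
hypercube with $p\le1/2$,
\[
\Phi=\sum_{j\ge 0}\Big\lfloor\sum_{i=j}^{d-1}\binom ij
\min\big\{1,\ p^{j+1}(1-p)^{i-j}/\eps\big\}\Big\rfloor .
\]
In general $\eps\Phi(\mu,\eps)$ is at most the sum of the expected depths of the $T_r$, which is at most
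$5\Delta^*(\mu)$~\cite{CDJS}. Thus Theorem~\ref{thm:ub} contains the earlier upper bound. The next
corollary shows that it can be much smaller.

\begin{corollary}\label{cor:unif}
For the uniform distribution on $[n]^d$, every $\B$, and $2n^{-d}\le\eps\le1/16$, the query complexity
is $\Theta(\eps^{-1}\log(\eps n^d))$.
\end{corollary}

Theorem~\ref{thm:lb} contains the earlier lower bound, and supplies the missing factor $1/\eps$ as soon
as the depth exceeds a constant times $\log(1/\eps)$.

\begin{corollary}\label{cor:stable}
Let $\eps\le1/8$ and let $\mu$ be $(4\eps,\rho)$-stable. Then
$Q_\B(\mu,\eps)=\Omega(\rho\Delta^*(\mu))$. If $\rho\Delta^*(\mu)\ge10\log_2(1/\eps)$, then
$Q_\B(\mu,\eps)=\Omega(\rho\Delta^*(\mu)/\eps)$.
\end{corollary}

We have not tried to optimize the constants multiplying $\eps$, but a formula independent of $\B$
cannot avoid some such slack. On the uniform $\{0,1\}^2$, no function is $0.6$-far from monotone,
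while some are $0.75$-far from Lipschitz. We count only queries, and make no claim about running time.

\subsection{Technical highlights}

{\bf Dimension reduction with vertex capacities.}
Consider the uniform hypercube with $\eps=k2^{-d}$. The usual dimension reduction gives $\Omega(k)$
violated edges, which the edge tester finds with $O(d/\eps)$ queries. To get down to
$O(\eps^{-1}\log k)$, each query must serve many edges. This is useless if the violated edges all meet
at a few points. We show that there are $\Omega(k)$ violated edges with maximum degree $O(\log k)$. If
a point $z$ has too many violations on both sides of its best value, we complete pairs of them to
squares and find violations on the sides away from $z$. For general $\mu$, the bound $\log k$ becomes a
\emph{budget} $L(x)$ that varies from point to point.

\smallskip\noindent
{\bf Sharing queries.}
The tester queries random subcubes, in which each direction is free with probability about $1/L$.
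This works if a typical subcube containing one of our violated edges contains few others. An entropy
argument shows that otherwise the violated edges are so scattered that sampling inside random slices
finds one.

\smallskip\noindent
{\bf Lower bounds from one tree.}
The construction in~\cite{CDJS} aggregates hard functions from different coordinates. We work directly
with the greedy tree. Reversing the children of some nodes on one level gives a function whose distance
is proportional to their weight, and $t$ queries can inspect only $t-1$ nodes. Splitting the least
balanced coordinate first is what makes this bound meet the budgets.

\subsection{Other Related Work}

Completing squares goes back to the routing theorem of Lehman and Ron~\cite{LR01}. Joint control of
violated edges and their endpoints is the theme of directed
isoperimetry~\cite{CS16,KMS18,BKR23}, and of the routing conjectures in~\cite{CS24}. Those works
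concern monotonicity on the uniform hypercube, and we do not use their results. Line testers that
tolerate erased points appear in~\cite{DRTV}. The idea of looking only at nearby pairs when $\eps$ is
small is from~\cite{Bel18}. Testers for general posets~\cite{FLNRRS02,Yos26} apply to the uniform
hypergrid, but do not reach the bound of Corollary~\ref{cor:unif}.

\paragraph{Note to the reader.}
\S\ref{sec:prelim} sets up edges and budgets, which are used in \S\ref{sec:dimred} and
\S\ref{sec:ub}. The lower bound in \S\ref{sec:lb} needs only the greedy tree and
Lemma~\ref{lem:cover}; its corollary also uses \S\ref{sec:trunc}. We write $X\lesssim Y$ for $X=O(Y)$.
Powers of two are always at least $1$.

\section{Quasimetric, Edges and Budgets}\label{sec:prelim}

Let $\m(x,y)=\sum_r\m_r(x_r,y_r)$, where $\m_r(a,b)=\sum_{t=b}^{a-1}u_r(t)$ for $a\ge b$, and
$\m_r(a,b)=-\sum_{t=a}^{b-1}l_r(t)$ for $a<b$. A pair $\{x,y\}$ is \emph{violated} if
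$f(x)-f(y)>\m(x,y)$ or $f(y)-f(x)>\m(y,x)$. Functions in $\cP(\B)$ have no violated pair. Since $\m$ is
additive along a line, a point between the ends of a violated pair on a line forms a violated pair with
one of them.

Let $\dist^r(f)$ be the expected distance, under $\mu_r$, of the restriction of $f$ to the line in
direction $r$ through a $\mu$-random point. We use two results of Chakrabarty, Dixit, Jha and
Seshadhri.

\begin{lemma}[\cite{CDJS}]\label{lem:cover}
$\dist(f)$ is the least mass of a set meeting every violated pair.
\end{lemma}

\begin{theorem}[\cite{CDJS}]\label{thm:old}
For every product distribution, $\dist(f)\le4\sum_r\dist^r(f)$.
\end{theorem}

By Lemma~\ref{lem:cover}, for the upper bound we may ignore values of mass zero. When analyzing a fixed
$f$, we may also replace infinite bounds by finite ones so large that the violated pairs do not change.

\subsection{Rates and edges}

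For distinct values $a,b$ of coordinate $r$, let $[a,b]$ be the closed interval between them, in either
order, and let $(a,b]=[a,b]\setminus\{a\}$. The \emph{rate} from $a$ to $b$ is
\[
\kappa(a,b)=\mu_r(b)/\mu_r([a,b]).
\]
This is the probability that $b$ is an ancestor of $a$ in the random BST of Allen and
Munro~\cite{AM78}. Rates to sets are sums. For $a\notin W$,
\begin{equation}\label{eq:log}
\kappa(a,W)\le2\ln\big(1+\mu_r(W)/\mu_r(a)\big).
\end{equation}
Indeed, list the elements of $W$ on one side of $a$ going outwards, and let $s_i$ be the mass of $a$
and the first $i$ of them. The $i$th rate is at most $1-s_{i-1}/s_i\le\ln(s_i/s_{i-1})$.

If $x,y$ differ only in coordinate $r$, put $\kappa(x,y)=\kappa(x_r,y_r)$. The \emph{capacity}
$c(\{x,y\})=\mu(x)\kappa(x,y)$ is symmetric in $x$ and $y$.

We discard some pairs, so that no value has too many partners of one kind. Put
$\sigma(a,b)=\kappa(a,(a,b])$. Given a pair of values, name them so that $\sigma(a,b)\le\sigma(b,a)$,
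fixing ties arbitrarily, and call $a$ the \emph{anchor}. The \emph{rank} of the pair is the least power
of two $\ell\ge\sigma(a,b)$. The pair is an \emph{edge} if
\[
N_\ell(b,a):=\kappa\big(b,\{v\in(b,a]:\sigma(v,b)\le\ell\}\big)\le720\,\ell .
\]
Two points that differ only in coordinate $r$ form an edge, of the same rank, if their $r$th
coordinates do.

\begin{claim}\label{clm:rank}
The total rate from any value along edges of rank at most $\ell$ is at most $3000\ell$.
\end{claim}
\begin{proof}
Consider the edges of rank exactly $\ell$ on one side of the value. Those it anchors have rate at most
$\ell$. The others have rate at most $720\ell$, by the condition for the farthest of them. Sum over
both sides and all ranks.
\end{proof}

\subsection{Budgets}

Fix $\eps$. For a value $a$ of coordinate $r$ and a set $W\not\ni a$, define
\[
\pr(a,W)=\ln\Big(1+\sqrt{\mu_r(W)/\mu_r(a)}\Big),\qquad
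\psi_r(a,\lambda)=\max_{W\not\ni a}\big(\kappa(a,W)-\lambda\,\pr(a,W)\big).
\]
We think of $\pr(a,W)$ as the price of $W$. The function $\psi_r$ is nonnegative and nonincreasing in
$\lambda$. By~\eqref{eq:log}, $\kappa\le4\pr$, so $\psi_r(a,4)=0$. For a point $x$ and $J\ge0$, put
\[
\Gamma_x(J)=1+\min_{0\le\lambda\le4}\Big(\lambda J+\sum_s\psi_s(x_s,\lambda)\Big),\qquad
h(x)=\ln\Big(e+\frac{\eps}{\mu(x)}\Big),\qquad L(x)=\Gamma_x(h(x)).
\]
We call $L(x)$ the \emph{budget} of $x$. Let $\Gamma^r_x$ be defined like $\Gamma_x$, with the term
$s=r$ omitted.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(a)] $\Gamma_x$ and $\Gamma_x^r$ are nondecreasing, concave, $4$-Lipschitz, and equal to $1$ at
$0$. In particular $\Gamma(tJ)\le t\Gamma(J)$ for $t\ge1$, and $1\le L(x)\le5h(x)$.
\item[(b)] For any sets $W_s\not\ni x_s$, we have
$1+\sum_s\kappa(x_s,W_s)\le\Gamma_x(\sum_s\pr(x_s,W_s))$. The same holds for $\Gamma^r_x$, with sums
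over $s\ne r$.
\item[(c)] If $Y\not\ni x$ lies on a line through $x$ and $\mu(Y)\le\eps$, then
$1+\kappa(x,Y)\le L(x)$.
\item[(d)] $\Gamma^r_x\le\Gamma_x\le\Gamma^r_x+\Gamma^{r'}_x$ for $r\ne r'$, and $\Gamma_x-\Gamma_x^r$
is nonnegative and nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the definitions. Part (c) follows from (b), as the price is at most
$\ln(1+\sqrt{\eps/\mu(x)})\le h(x)$. For the upper bound on $\Gamma_x$ in (d), use the larger of the two
optimal values of $\lambda$.

For the last assertion, let $J\le J'$. Let $\lambda$ be optimal for $\Gamma_x(J')$, and let $\lambda'$
be optimal for $\Gamma_x^r(J)$. Use $\max\{\lambda,\lambda'\}$ in $\Gamma_x(J)$ and
$\min\{\lambda,\lambda'\}$ in $\Gamma_x^r(J')$. This gives
$\Gamma_x(J)+\Gamma^r_x(J')\le\Gamma_x(J')+\Gamma^r_x(J)$.
\end{proof}

Budgets come from a weighted form of the edge-isoperimetric inequality. Let $\pi$ be a nonnegative
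measure on the grid, of total mass $|\pi|$. For a prefix $z$, let $\pi(z)$ be the mass of the points
beginning with $z$. For each prefix $z$ of length $r-1$, order the values $a$ of coordinate $r$ by
$\pi(za)/\sqrt{\mu_r(a)}$, fixing ties arbitrarily. Larger values of this ratio \emph{beat} smaller
ones.

Let $W_r(x)$ be the set of values that beat $x_r$ at the prefix $x_{<r}$. If $x,y$ differ only in
coordinate $r$, then $x$ \emph{owns} the pair when $y_r\in W_r(x)$. Each such pair has exactly one
owner. For $\pi(x)>0$, put
\[
\iota_r(x)=\ln\frac{\pi(x_{<r})}{\pi(x_{\le r})},\qquad\text{so that}\qquad
\sum_r\iota_r(x)=\ln\frac{|\pi|}{\pi(x)} .
\]

\begin{lemma}\label{lem:own}
\begin{enumerate}
\item[(a)] If $\pi(x)>0$, then $\pr(x_r,W_r(x))\le\iota_r(x)$.
\end{enumerate}
Suppose further that $\pi$ is the restriction of $\mu$ to a set $Z$ with $\mu(Z)\le\eps$.
\begin{enumerate}
\item[(b)] The total rate from $z\in Z$ along the pairs it owns is at most $L(z)$.
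\item[(c)] For any point $a$ and any $\ell\ge1$, the total rate from $a$ to
$\{z\in Z:L(z)\le\ell\}$ along the pairs it owns is at most $3\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e^{\iota_r(x)}\ge1+\sum_{b\in W_r(x)}\sqrt{\mu_r(b)/\mu_r(x_r)}$, which gives (a). Part (b)
follows from (a) and Lemma~\ref{lem:gamma}(b), since $\sum_r\iota_r(z)\le h(z)$.

For (c), let $r$ be the last direction containing such a pair, say $\{a,z\}$. In earlier directions $a$
and $z$ have the same coordinates and the same sets $W_s$. These directions therefore contribute at
most $L(z)\le\ell$. In direction $r$, let $y_1,y_2,\dots$ be the relevant points on one side of $a$,
going outwards. Their rate from $a$ is at most $1+\sum_{i\ge2}\kappa(y_1,y_i)$. By
Lemma~\ref{lem:gamma}(c), this is at most $L(y_1)\le\ell$.
\end{proof}

\section{Dimension Reduction with Vertex Capacities}\label{sec:dimred}

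For a measure $\nu$ on edges, write $\nu(x)=\sum_{e\ni x}\nu(e)$.

\begin{theorem}\label{thm:dimred}{\bf [Dimension reduction]}
For every $f$ there is a nonnegative measure $\nu$ on the violated edges with
\[
\nu(e)\le c(e)\ \text{ for all }e,\qquad \nu(x)\le\mu(x)L(x)\ \text{ for all }x,\qquad
|\nu|\gtrsim\min\{\eps,\dist(f)\}.
\]
\end{theorem}

We need the following statement about the line, which is proved in \S\ref{sec:line}.

\begin{lemma}\label{lem:line}
Let $d=1$, let $X$ be any set of points, and let $F$ be the set of violated edges with no endpoint in
$X$. Then $\dist(f)\lesssim\mu(X)+c(F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dimred}]
Choose $\nu$ to maximize $\eta=|\nu|$ under the two capacity constraints. We may assume
$\eta\le\eps/2$, and must show $\dist(f)\lesssim\eta$. Let $Z$ be the set of points with
$\nu(z)=\mu(z)L(z)$. Then
\[
\mu(Z)\le\sum_{z\in Z}\mu(z)L(z)\le2\eta\le\eps .
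\]
Define ownership using the restriction of $\mu$ to $Z$. Let $\cE$ consist of the violated edges that
avoid $Z$, together with all edges owned by points of $Z$. Edges of the first kind have $\nu(e)=c(e)$,
by maximality. With Lemma~\ref{lem:own}(b), this gives $c(\cE)\le3\eta$.

We now choose new function values on $Z$. For $z\in Z$, let $Y_r(z)$ be the set of points $a\notin Z$
that own an edge to $z$ in direction $r$. For $v\in\R$, put
\begin{align*}
\alpha_r(v)&=\min\big\{1,\ \kappa(z,\{a\in Y_r(z):f(a)-v>\m(a,z)\})\big\},\\
\beta_r(v)&=\min\big\{1,\ \kappa(z,\{b\in Y_r(z):v-f(b)>\m(z,b)\})\big\}.
\end{align*}
Let $\alpha=\sum_r\alpha_r$, $\beta=\sum_r\beta_r$, and $t(z)=\max_v\min\{\alpha(v),\beta(v)\}$.

The step function $\alpha$ is nonincreasing and right-continuous, and $\beta$ is nondecreasing and
left-continuous. Let $g(z)$ be the least $v$ with $\alpha(v)\le t(z)$. If every $v$ qualifies, take
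$g(z)$ so small that $\beta$ vanishes. In both cases $\alpha(g(z))\le t(z)$ and $\beta(g(z))\le t(z)$.
Put $g=f$ outside $Z$.

Apply Lemma~\ref{lem:line} to $g$ on each line in direction $r$. Take $X$ to consist of the $z\in Z$
with $\alpha_r(g(z))=1$ or $\beta_r(g(z))=1$. An edge that avoids $X$ and is violated by $g$ either
lies in $\cE$, or is counted in some $\alpha_r(g(z))$ or $\beta_r(g(z))$ that is below its cap. Hence,
by Theorem~\ref{thm:old},
\[
\dist(f)\le\mu(Z)+4\sum_r\dist^r(g)\lesssim\eta+\sum_{z\in Z}\mu(z)t(z).
\]
The next claim completes the proof.
\end{proof}

\begin{claim}
$\sum_{z\in Z}\mu(z)t(z)\le84\eta$.
\end{claim}
\begin{proof}
Call $z\in Z$ a \emph{hub} if $t(z)\ge24L(z)$. The other points contribute at most $48\eta$. Let $T$ be
the contribution of the hubs.

For a hub $z$, take a $v$ attaining $t(z)$. Choose weights $\alpha(z,a)\le\kappa(z,a)$ on the points
counted in $\alpha(v)$, with total $t(z)$ and with total at most $1$ in each direction. Choose weights
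$\beta(z,b)$ in the same way. If $\alpha(z,a)$ and $\beta(z,b)$ are positive, then
\begin{equation}\label{eq:two}
f(a)-f(b)>\m(a,z)+\m(z,b).
\end{equation}

\emph{Trimming.} Fix $a\notin Z$, and let $\lambda(z)=\mu(z)\alpha(z,a)/\mu(a)\le\kappa(a,z)\le1$.
List the hubs with $\lambda(z)>0$ in decreasing order of $t(z)$. Keep the longest initial segment with
$\sum\lambda(z)/t(z)\le1$, and reset $\alpha(z,a)$ to zero for the rest.

Suppose the first discarded hub has $t(z)=t_0$. Each term $\lambda(z)/t(z)$ is at most $1/24$, so the
kept hubs have $\sum\lambda(z)\ge t_0/2$. The discarded hubs have budget at most $t_0/24$, so
Lemma~\ref{lem:own}(c) gives them $\sum\lambda(z)\le t_0/8$. Thus trimming at all points $a$ removes at
most $T/4$ from $\sum_{z,a}\mu(z)\alpha(z,a)=T$. Trim $\beta$ in the same way. Now, for every $a$,
\begin{equation}\label{eq:trim}
\sum_z\frac{\mu(z)\alpha(z,a)}{t(z)}\le\mu(a),\qquad\sum_z\frac{\mu(z)\beta(z,a)}{t(z)}\le\mu(a).
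\end{equation}

\emph{Squares.} Consider the triples $(z,a,b)$ in which $a$ and $b$ are neighbors of the hub $z$ in
different directions. Give such a triple the weight $\mu(z)\alpha(z,a)\beta(z,b)/t(z)$. Excluding equal
directions loses at most $\mu(z)\le\mu(z)t(z)/24$ at $z$. So the total weight is at least
$T-T/4-T/4-T/24\ge T/3$.

Take a triple of positive weight, and let $z'=a+b-z$ be the fourth corner of its square. The \emph{far
sides} $\{a,z'\}$ and $\{z',b\}$ are edges, being parallel to $\{z,b\}$ and $\{a,z\}$. We show that one
of them is in $\cE$.
\begin{itemize}
\item Suppose $z'\notin Z$. The right side of~\eqref{eq:two} equals $\m(a,z')+\m(z',b)$. So one far side
is violated, and it avoids $Z$.
\item Suppose $z'\in Z$, and let $r$ be the earlier of the two directions. Then $z'_{<r}=z_{<r}$. Since
$z$ does not own its side in direction $r$, the value $z_r$ beats $z'_r$ at this prefix. So $z'$ owns
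the far side in direction $r$.
\end{itemize}
Charge the triple to that side. We have $\beta(z,b)\le\kappa(z,b)=\kappa(a,z')$. So for fixed $a$ and
$z'$, the triples have total weight at most $c(\{a,z'\})$ by~\eqref{eq:trim}. The same holds for fixed
$b$ and $z'$. An edge can play these two roles in two orientations, so it is charged at most four times
its capacity. Hence $T/3\le4c(\cE)\le12\eta$.
\end{proof}

\subsection{The line with erased points}\label{sec:line}

We prove Lemma~\ref{lem:line}. Lay out the values as consecutive subintervals of $[0,1]$, with lengths
equal to their masses. Call real intervals $(I,I',J)$ a \emph{frame} if $I,I'\subseteq J$, the interval
$I$ is to the left of $I'$, and $I$, $I'$ and the gap between them all have length at least $|J|/8$.

\begin{claim}\label{clm:frame}
In a frame, at most a $1/8$ fraction of $I\times I'$ corresponds to pairs of distinct values that are
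not edges.
\end{claim}
\begin{proof}
Fix a value $a$ meeting $I$, and consider the values $b\ne a$ that meet $I'$ and for which $a$ is the
anchor. Every $[a,b]$ covers the gap. So $\sigma(a,b)$ varies by at most $|I'|/\text{gap}+1\le9$, and at
most five ranks occur.

Fix one of these ranks $\ell$, and integrate $N_\ell(b,a)$ over the positions in $I'$. The term $v=a$
contributes at most $|I'|$. Every other $v$ lies inside $J$. As
$\mu(b)\kappa(b,v)=\mu(v)\kappa(v,b)$, it contributes at most $\ell\mu(v)$. So the integral is at most
$|I'|+\ell|J|\le9\ell|I'|$. By Markov's inequality, $N_\ell(b,a)>720\ell$ on at most a $1/80$ fraction
of $I'$.

The five ranks give $1/16$. Anchors in $I'$ give another $1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Let $\rho(a)$ be the indicator of $X$ plus the rate from $a$ along edges of $F$. As a step function,
$\int\rho=\mu(X)+2c(F)$. Call $U\in[0,1]$ \emph{bad} if some interval $J\ni U$ of positive length has
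$\int_J\rho\ge|J|/2048$. By the Hardy--Littlewood maximal inequality, the bad set has measure
$O(\int\rho)$. By Lemma~\ref{lem:cover}, it suffices to show that two values containing interior points
$U<U'$ that are not bad cannot form a violated pair.

A pair $a<b$ is violated exactly when $G(a)>G(b)$ for one of the two functions
$G(a)=f(a)-\sum_{t<a}l(t)$ and $G(a)=\sum_{t<a}u(t)-f(a)$. Fix one of them, and let $G(I)$ be a median
of $G$ on the real interval $I$. We claim that $G(I)\le G(I')$ in every frame where $J$ contains a
point that is not bad.

Suppose not. Then a quarter of $I\times I'$ consists of violated pairs. The set $X$ occupies less than
$1/256$ of each of $I$ and $I'$. By Claim~\ref{clm:frame}, at least $1/16$ of $I\times I'$ comes from
edges in $F$. Consider such an edge $a<b$, and put $s=|a\cap I|$ and $t=|b\cap I'|$. It contributes to
$\int_J\rho$ at least
\[
s\kappa(a,b)+t\kappa(b,a)\ \ge\ \frac{s\mu(b)+t\mu(a)}{\mu(a)+\mu(b)+|J|}\ \ge\ \frac{st}{2|J|}.
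\]
The last step holds because the numerator is at least $st$, and also at least
$st(\mu(a)+\mu(b))/|J|$. Summing gives $\int_J\rho\ge|I||I'|/(32|J|)\ge|J|/2048$, a contradiction.

Now put $\delta=(U'-U)/5$. Consider the intervals $U+4^{-k}[\delta,2\delta]$ and
$U'-4^{-k}[\delta,2\delta]$, for $k\ge0$. Any two consecutive ones form a frame with a $J$ that contains
$U$ or $U'$. So their medians are nondecreasing from left to right. For large $k$ these medians equal
$G(U)$ and $G(U')$. Hence $G(U)\le G(U')$.
\end{proof}

\section{Search Trees and the Optimal Tester}\label{sec:ub}

We first give a tester whose cost is expressed by budgets. We then compare the budgets with the greedy
tree.

\begin{theorem}\label{thm:budget}
There is a non-adaptive, one-sided $\eps$-tester, whose queries do not depend on $\B$, that makes
$O\big(\sum_x\min\{1,L(x)\mu(x)/\eps\}\big)$ queries.
\end{theorem}

\subsection{The tester}

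Let $M\ge3000$ be an absolute constant, to be fixed below. For a power of two $\ell$, put
$q=1/(8M\ell)$, and define a measure $\omega_r$ on sets of one or two values of coordinate $r$. Each
edge $\{a,b\}$ of rank at most $\ell$ gets $q\mu_r(a)\kappa(a,b)$. Each singleton $\{a\}$ gets the
amount needed to make the sets containing $a$ have total measure $\mu_r(a)$. This amount is nonnegative
by Claim~\ref{clm:rank}. The product $\omega=\prod_r\omega_r$ is a measure on \emph{subcubes}
$O=O_1\times\dots\times O_d$. The subcubes containing $x$ have total measure $\mu(x)$.

For $R\subseteq[d]$, an \emph{$R$-slice} is obtained by fixing all coordinates outside $R$. For a power
of two $\theta$, put
\[
\tau_\theta(x)=\begin{cases}L(x)&\text{if }\theta\ge h(x)/20,\\
\Gamma_x(2\theta)-\Gamma_x(\theta)&\text{otherwise.}\end{cases}
\]

\begin{framed}
\noindent{\bf One round of the tester} (all random choices are independent)
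\begin{enumerate}
\item \emph{Points.} Do twice: query each $x$ with probability $\min\{1,L(x)\mu(x)/\eps\}$.
\item \emph{Subcubes.} For each power of two $\ell\le2\max_xL(x)$, select each subcube $O$ with
probability $1-e^{-\ell\omega(O)/\eps}$. In each selected subcube, query the points with
$L(x)>\ell/2$.
\item \emph{Slices.} For each power of two $\theta\le2\max_xh(x)$, pick $R\subseteq[d]$ uniformly, and
select each $R$-slice with probability $e^{-\theta}$. In each selected slice, query each $x$ with
probability $\min\{1,e^\theta\tau_\theta(x)\mu(x)/\eps\}$.
\item Reject if two queried points form a violated pair.
\end{enumerate}
\end{framed}

A point $x$ is queried with probability $O(L(x)\mu(x)/\eps)$. In Step 2 this is a geometric sum over
$\ell<2L(x)$. In Step 3, the scales $\theta\ge h(x)$ contribute at most $2e^{-h(x)}\le2\mu(x)/\eps$. At
most five scales lie in $[h(x)/20,h(x))$, and the smaller scales telescope. So the expected number of
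distinct queries is within the bound of Theorem~\ref{thm:budget}.

We show next that a round rejects with probability $\Omega(1)$ if $\dist(f)\ge\eps$. The theorem then
follows by running $O(1)$ rounds, and accepting without any queries if the query set exceeds a large
constant times its expected size.

\subsection{Finding a violation}

Take $\nu$ from Theorem~\ref{thm:dimred}, scaled down so that $|\nu|=\delta\eps$ for an absolute
constant $\delta\le1/2$. From now on we consider only edges with $\nu(e)>0$. Define $W_s$ and $\iota_s$
using the measure $\pi(x)=\nu(x)$, which has $|\pi|=2\delta\eps\le\eps$. For an edge $e=\{x,y\}$ in
direction $r$, put
\[
J(e)=\max_{v\in e}\sum_{s\ne r}\iota_s(v),\qquad\Gamma_e=\Gamma_x^r=\Gamma_y^r .
\]
Let $\ell(e)$ be the least power of two that is at least $\min\{L(x),L(y)\}$.

For an endpoint $v$, fix a direction maximizing $\iota_s(v)$, and call it \emph{special} for $v$. Since
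$\pi(v)\le5h(v)\mu(v)$, we have $h(v)\le2\ln(|\pi|/\pi(v))+A$ for an absolute constant $A$. A direction
that is not special accounts for at most half of $\sum_s\iota_s(v)$. Hence
\begin{equation}\label{eq:special}
h(v)\le4J(e)+A\qquad\text{if $v\in e$ and the direction of $e$ is not special for $v$.}
\end{equation}
Fix $M=\max\{A,3000\}$.

An edge is \emph{long} if the points strictly between its ends have mass more than $\eps$. For any
other edge $e=\{x,y\}$, Lemma~\ref{lem:gamma}(c) gives $\sigma(x_r,y_r)\le L(x)$ and
$\sigma(y_r,x_r)\le L(y)$. So its rank is at most $\ell(e)$. We call such an edge \emph{clustered} if
$\Gamma_e(J(e))\le M\ell(e)$, and \emph{scattered} otherwise. One of the three types has $\nu$-mass at
least $\delta\eps/3$, so the next three lemmas prove Theorem~\ref{thm:budget}.

\begin{lemma}
Step 1 finds a violation with probability $\Omega(\nu(\text{long})/\eps)$.
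\end{lemma}
\begin{proof}
Let $G$ be the set of points that form violated pairs with a set of mass at least $\eps/2$. Every long
edge has an endpoint in $G$, so $\sum_{x\in G}\mu(x)L(x)\ge\nu(\text{long})$. The first sample meets
$G$ with probability at least $1-e^{-\nu(\text{long})/\eps}$. The second then contains a partner of a
point so found with probability at least $1-e^{-1/2}$.
\end{proof}

\begin{lemma}
Step 2 finds a violation with probability $\Omega(\nu(\text{clustered})/\eps)$.
\end{lemma}
\begin{proof}
Let $\nu_\ell$ be the restriction of $\nu$ to the clustered edges with $\ell(e)=\ell$. We first show
that
\begin{equation}\label{eq:deg}
\nu_\ell(v)\lesssim\ell\mu(v)\qquad\text{for every point }v.
\end{equation}
If these edges meet $v$ in at most two directions, this follows from Claim~\ref{clm:rank}. Otherwise
two of them, $e$ and $e'$, have distinct directions that are not special for $v$.
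By~\eqref{eq:special} and Lemma~\ref{lem:gamma}(a,d),
\[
L(v)\le\Gamma_e(4J(e)+A)+\Gamma_{e'}(4J(e')+A)\le8M\ell+8A .
\]
Now~\eqref{eq:deg} follows from $\nu(v)\le\mu(v)L(v)$.

Let $e$ be one of these edges, in direction $r$. Call $e$ \emph{good} in a subcube $O\supseteq e$ if
$O_s\cap W_s(v)=\emptyset$ for both endpoints $v$ and all $s\ne r$. The subcubes containing $e$ have
measure $qc(e)$. Among them, the fraction in which $e$ is not good is at most
\[
q\sum_{v\in e}\sum_{s\ne r}\kappa(v_s,W_s(v))\le2q\,\Gamma_e(J(e))\le1/4,
\]
by Lemmas~\ref{lem:own}(a) and~\ref{lem:gamma}(b).

Build a point of $O$ one coordinate at a time, always taking the winning value of $O_s$ at the current
prefix. This point lies on every good edge $e$. Indeed, it agrees with both ends of $e$ before
coordinate $r$, picks one of them at $r$, and follows that end afterwards. So all good edges of $O$
share a point, and they have distinct directions.

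Let $N(O)=\sum_{e\text{ good in }O}\nu_\ell(e)/c(e)$. Then $\int N\,d\omega\ge\frac34q|\nu_\ell|$. Two
edges $e,e'$ at $v$, in distinct directions, lie together in subcubes of measure
$q^2c(e)c(e')/\mu(v)$. Using $\nu_\ell(e)\le c(e)$ and~\eqref{eq:deg},
\[
\int N^2\,d\omega\le q|\nu_\ell|+q^2\sum_v\frac{\nu_\ell(v)^2}{\mu(v)}\lesssim q|\nu_\ell| .
\]
By Cauchy--Schwarz, $\omega\{N>0\}\gtrsim|\nu_\ell|/\ell$. If a subcube with $N>0$ is selected, both
ends of a violated edge are queried. The probability that this happens for no $\ell$ is at most
$\exp(-\Omega(\sum_\ell|\nu_\ell|/\eps))$.
\end{proof}

\begin{lemma}
Step 3 finds a violation with probability $\Omega(\nu(\text{scattered})/\eps)$.
\end{lemma}
\begin{proof}
Write each scattered edge as $e=\{x,y\}$ with $\mu(x)\le\mu(y)$, and call $x$ its \emph{light} end.
Since $\Gamma_e(h(y))\le\ell(e)$, Lemma~\ref{lem:gamma}(a) gives $J(e)>Mh(y)\ge A$.

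\emph{Assigning scales.} We construct measures $\nu_\theta$ on the scattered edges such that:
\begin{enumerate}
\item[(i)] $\nu(e)/4\le\sum_\theta\nu_\theta(e)\le\nu(e)$;
\item[(ii)] if $\nu_\theta(e)>0$, then $h(y)\le\theta\le\min\{J(e)/2,\,2h(x)\}$;
\item[(iii)] the edges with light end $x$ have $\nu_\theta$-mass $O(\tau_\theta(x)\mu(x))$.
\end{enumerate}
If $h(x)\le5J(e)$, give all of $\nu(e)$ to the least power of two
$\theta\ge\max\{h(y),h(x)/20\}$. This satisfies (i) and (ii).

If $h(x)>5J(e)$, write $\ell=\ell(e)$. For each power of two $\theta$ with
$\ell<\Gamma_e(\theta)\le4\ell$, put
\[
\nu_\theta(e)=\nu(e)\,\frac{\Gamma_e(2\theta)-\Gamma_e(\theta)}{8\ell}.
\]
We have $\Gamma_e(1)\le\ell$ and $\Gamma_e(J(e))>M\ell$, and $\Gamma_e$ at most doubles from one scale
to the next. So the numerators sum to between $2\ell$ and $7\ell$, which gives (i). For (ii), note that
$\Gamma_e(h(y))<\Gamma_e(\theta)$ and $\Gamma_e(2\theta)\le8\ell<\Gamma_e(J(e))$.

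If $\theta\ge h(x)/20$, then (iii) follows from $\nu(x)\le\mu(x)L(x)$. Otherwise only edges of the
second kind contribute. By~\eqref{eq:special}, they all lie in the special direction $r$ of $x$, so they
all have $\Gamma_e=\Gamma_x^r$. For the given $\theta$ there are two possible values of $\ell(e)$. By
Claim~\ref{clm:rank}, each value $\ell$ accounts for $\nu$-mass $O(\ell\mu(x))$. So the
$\nu_\theta$-mass is $O(\mu(x)(\Gamma^r_x(2\theta)-\Gamma^r_x(\theta)))$, and
Lemma~\ref{lem:gamma}(d) gives (iii).

\emph{Sampling at scale $\theta$.} Given $R$, call an edge \emph{good} if its direction is in $R$ and
some endpoint $v$ has $\sum_{s\notin R}\iota_s(v)\ge\theta$. By (ii) and the symmetry between $R$ and
its complement, an edge with $\nu_\theta(e)>0$ is good with probability at least $1/4$.

We use a pointwise form of Shearer's inequality~\cite{CGFS86}. The numbers $e^{-\iota_s(v)}$ are the
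conditional probabilities of $v_s$ given $v_{<s}$. Summing out the free coordinates from last to first
shows that, in any $R$-slice $F$,
\[
\sum_{v\in F,\ \pi(v)>0}\frac{\pi(v)}{|\pi|}\prod_{s\notin R}e^{\iota_s(v)}
=\sum_{v\in F,\ \pi(v)>0}\ \prod_{s\in R}e^{-\iota_s(v)}\le1 .
\]
Hence the $\nu_\theta$-mass $m_F$ of the good edges inside $F$ is at most $\eps e^{-\theta}$.

Suppose $F$ is selected. By (ii), the end $y$ of every such edge is queried with certainty. By (iii),
one of the light ends is queried with probability $1-\exp(-\Omega(e^\theta m_F/\eps))$, which is
$\Omega(e^\theta m_F/\eps)$. So $F$ yields a violation with probability $\Omega(m_F/\eps)$.

Given the sets $R$, these events are independent over slices and scales. Moreover,
$\sum_{\theta,F}m_F\le\eps$. So the success probability is
$\Omega(\E[\sum_{\theta,F}m_F]/\eps)$, and (i) completes the proof.
\end{proof}

\subsection{From budgets to the greedy tree}

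\begin{lemma}\label{lem:compare}
Let $\eps<1$, and put $\Sigma=\eps+\sum_P\min\{\eps,w(P)\}$, summing over the internal nodes of the
greedy tree. Then $\sum_x\min\{\eps,\mu(x)L(x)\}\lesssim\Sigma$.
\end{lemma}

We need three claims. For an interval $I$ of coordinate $r$, normalize $\mu_r$ on $I$. Let $H(I)$ be
its entropy in nats, and let $\Delta(I)$ be the expected depth of its median BST.

\begin{claim}\label{clm:ent}
With $p=p(I)$, we have $H(I)\le p\ln(e/p)+2\Delta(I)$ and
$\E_{a\in I}\,\kappa(a,I\setminus\{a\})\le6\Delta(I)$.
\end{claim}
\begin{proof}
Let $m$ be the median, and note that $p\le\Delta(I)$. The masses of the proper subtrees sum to
$\Delta(I)$, and each split has entropy at most $\ln3$. By the chain rule,
\[
\sum_{a\ne m}\mu_r(a)\ln\frac p{\mu_r(a)}\le p\ln2+\Delta(I)\ln3\le2\Delta(I).
\]
Adding the binary entropy of $p$, which is at most $p\ln(e/p)$, gives the first bound. For the second,
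the pairs containing $m$ contribute at most $2p$. By~\eqref{eq:log}, the other pairs contribute at most
twice the displayed sum.
\end{proof}

For a non-root node $P=I_1\times\dots\times I_d$, let $p_P$ be the largest balance of a split made at a
proper ancestor of $P$. Put $\theta_P=\ln(e/p_P)\ge1$.

\begin{claim}\label{clm:greedy}
Every non-singleton $I_r$ has $p(I_r)\ge p_P$, except possibly in the coordinate split at the parent of
$P$.
\end{claim}
\begin{proof}
Consider the last proper ancestor whose split has balance $p_P$. All its non-singleton intervals have
balance at least $p_P$. The later splits on the way to $P$ have smaller balance, so they all occur in
the coordinate split at that ancestor.
\end{proof}

\begin{claim}\label{clm:out}
For $x\in P$, we have $L(x)\lesssim1+h(x)/\theta_P+\sum_r\kappa(x_r,I_r\setminus\{x_r\})$.
\end{claim}
\begin{proof}
It suffices to show $\kappa(a,W)\lesssim\pr(a,W)/\theta_P$ for $a\in I_r$ and $W\cap I_r=\emptyset$.
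Since prices increase with the set, this gives
$\psi_r(a,\lambda)\le\kappa(a,I_r\setminus\{a\})$ for some $\lambda=O(1/\theta_P)$ in $[0,4]$, the same
for all $r$. The claim follows.

If $p_P>1/4$, use $\kappa\le4\pr$. Otherwise put $k=(1-p_P)/p_P\ge3$ and $z=\mu_r(W)/\mu_r(a)$. Consider
the splits of coordinate $r$ that lead to $I_r$. If a split with median $m$ separates $b$ from $a$, then
$m\in[a,b]$. So the elements of $W$ separated by this split have rate at most
$\min\{4/3,\ \mu_r(W)/\mu_r(m)\}$.

At the $j$th last step into a side child, $\mu_r(m)\ge k^j\mu_r(a)$. A step into the middle child can
only come last. It has $m=a$, and contributes at most $\min\{z,1/k\}$. Therefore
\[
\kappa(a,W)\le\min\{z,1/k\}+\sum_{j\ge1}\min\{4/3,\ zk^{-j}\}.
\]
For $z\le\sqrt k$ this is $O(\min\{1,\sqrt z\}/\sqrt k)$. For $z>\sqrt k$ it is $O(\ln z/\ln k)$. In both
cases it is $O(\ln(1+\sqrt z)/\theta_P)$.
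\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Call a node \emph{heavy} if its mass exceeds $\eps$. Call it a \emph{head} if it is the root or a side
child. Each head starts a chain of middle children that ends in a leaf. There are at most $\Sigma/\eps$
nodes with $w(P)>\eps$, and hence $O(\Sigma/\eps)$ heavy heads. Every heavy leaf ends the chain of a
heavy head, so heavy leaves contribute $O(\Sigma)$.

The remaining points are partitioned by the maximal nodes that are not heavy. Let $P=\prod_rI_r$ be one
of these, and put $\Delta(P)=\sum_r\Delta(I_r)$. By Claims~\ref{clm:ent} and~\ref{clm:greedy},
$\sum_rH(I_r)\le1+(\theta_P+2)\Delta(P)$. The average of $h(x)$ over $P$ is at most
$2+\ln(\eps/\mu(P))+\sum_rH(I_r)$. So Claims~\ref{clm:out} and~\ref{clm:ent} give
\[
\sum_{x\in P}\mu(x)L(x)\lesssim\mu(P)\Delta(P)+b(P),\qquad
b(P):=\mu(P)\Big(1+\frac{\ln(\eps/\mu(P))}{\theta_P}\Big)\le\eps .
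\]
The term $\mu(P)\Delta(P)$ is the total weight of the internal nodes inside $P$. Each of them has weight
at most $\eps$, so these terms sum to at most $\Sigma$.

It remains to sum $b(P)$. Let $P'$ be the parent of $P$, which is heavy. There are $O(\Sigma/\eps)$
nodes $P$ for which $P$ is a middle child, or $P'$ is a head, or $w(P')>\eps$. They contribute
$O(\Sigma)$.

In all other cases, $P$ is a side child, $P'$ is a middle child, and $w(P')\le\eps$. The coordinate
split at the parent of $P'$ is then a singleton in $P'$. By Claim~\ref{clm:greedy}, the split at $P'$
has balance at least $p_{P'}$, so $p_P=w(P')/\mu(P')$. Since $\eps<\mu(P')$,
\[
b(P)\le2\mu(P)+\mu(P)\ln\frac{w(P')}{\mu(P)}\le3w(P').
\]
Each $P'$ has at most two side children, so these terms also sum to $O(\Sigma)$.
\end{proof}

\subsection{Discarding the deep levels}\label{sec:trunc}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
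For $\eps\le1/2$, we give a $2\eps$-tester making $O(\Phi)$ queries, where $\Phi=\Phi(\mu,\eps)$. Draw
$x\sim\mu$, let $S_r$ be the depth of $x_r$ in $T_r$, and put $S=\sum_rS_r$. The nodes at level $j$ have
total weight $\Pr[S>j]$. Let $D\ge0$ be the least integer with $\Pr[S>D]<\eps$. Each level below $D$
contributes at least $1$ to $\Phi$, so
\begin{equation}\label{eq:phi}
\Phi\ge D,\qquad 2\eps\Phi\ge\sum_{j<D}\ \sum_{P\text{ at level }j}\min\{\eps,w(P)\}.
\end{equation}
If $D=0$, one point has mass more than $1-\eps$, and no queries are needed. So assume $D\ge1$.

In each $T_r$, move the mass of every subtree rooted at depth $D$ to its root. The resulting product
distribution $\mu'$ is within $\Pr[S>D]<\eps$ of $\mu$. So an $\eps$-tester for $\mu'$ is a
$2\eps$-tester for $\mu$. Intervals at depth less than $D$ keep their masses, medians and balances.
Hence the greedy trees of $\mu$ and $\mu'$ have the same internal nodes and weights on the levels below
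$D$.

The remaining levels of the tree of $\mu'$ have total weight $\E(S'-D)_+$, where
$S'=\sum_r\min\{S_r,D\}$. We bound this by the argument of Hoffmann-J{\o}rgensen~\cite{HJ74}. The first
partial sum of $S'$ that exceeds $t$ is at most $t+D$. By independence,
$\Pr[S'>t+2D]\le\Pr[S'>t]\Pr[S'>D]$. Thus $\Pr[S'>(2i+1)D]\le\eps^{i+1}$, and
\begin{equation}\label{eq:tail}
\E(S'-D)_+\le2D\sum_{i\ge0}\eps^{i+1}\le4D\eps .
\end{equation}
By~\eqref{eq:phi} and~\eqref{eq:tail}, the quantity $\Sigma$ for $\mu'$ is at most $7\eps\Phi$. Apply
Theorem~\ref{thm:budget} and Lemma~\ref{lem:compare} to $\mu'$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Reduction from monotonicity}

The reduction in~\cite{CDJS} costs $O(1/\eps)$ extra queries, which can exceed $\Phi$. A small change
removes this cost.

\begin{lemma}\label{lem:red}
An $\eps$-tester for $\cP(\B)$ gives an $\eps$-tester for monotonicity of functions $[n]^d\to\N$, with
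the same distribution and the same number of queries.
\end{lemma}
\begin{proof}
Choose a real $\gamma>0$ that is at most every $u_r(t)-l_r(t)$. Given $f$, put $\tilde f=f/(1+f)$ and
$F(x)=\gamma\tilde f(x)+\sum_r\sum_{t<x_r}l_r(t)$. Then
\[
F(x)-F(y)-\m(x,y)=\gamma\big(\tilde f(x)-\tilde f(y)\big)
-\sum_{r:\,x_r>y_r}\ \sum_{t=y_r}^{x_r-1}\big(u_r(t)-l_r(t)\big).
\]
This is positive exactly when $x\le y$ coordinatewise and $f(x)>f(y)$. So $F$ violates $\cP(\B)$ on the
same pairs on which $f$ violates monotonicity. Apply Lemma~\ref{lem:cover}.
\end{proof}

\subsection{The framework}

We use the following consequence of Fischer's reduction to comparison-based testers~\cite{Fis04}. It is
implicit in~\cite{CS14} and stated in~\cite{CDJS}.

\begin{theorem}\label{thm:frame}
Fix a distribution on $[n]^d$. Let $g_0,g_1,\dots,g_k:[n]^d\to\N$, where $g_0$ is monotone and the
others have distance at least $\eps$ from monotonicity. Say that a set $Y$ \emph{distinguishes} $g_i$ if
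it contains $x,y$ with $g_0(x)<g_0(y)$ and $g_i(x)>g_i(y)$. If every $Y$ distinguishes at most $|Y|$ of
the $g_i$, then every $\eps$-tester for monotonicity makes $\Omega(k)$ queries.
\end{theorem}

We define our functions on the values of positive mass, where they will be injective. To extend them to
$[n]^d$, replace each value of mass zero by the previous value of positive mass, or by the first one if
there is none. This preserves all the hypotheses.

\subsection{The hard functions}

Order the children of each node of the greedy tree by the split coordinate. Let $g_0(x)$ be the position
of $x$ among the leaves. This function is monotone, because two comparable points are separated in the
correct order. For a set $\cF$ of internal nodes, let $g_\cF(x)$ be the position of $x$ after reversing
the children of every node of $\cF$. The functions $g_0$ and $g_\cF$ order a pair differently exactly
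when its lowest common ancestor is in $\cF$.

\begin{lemma}\label{lem:far}
If all nodes of $\cF$ have the same level, then $g_\cF$ has distance at least
$\frac14\sum_{P\in\cF}w(P)$ from monotonicity.
\end{lemma}
\begin{proof}
Let $X$ meet every violated pair. Two nodes on one level are either disjoint or on the same chain of
middle children. So it suffices to treat the nodes $P_1\supset\dots\supset P_k$ of $\cF$ on one chain.
We show by downward induction on $i$ that
\[
\mu(X\cap P_i)\ge\tfrac14\sum_{j\ge i}w(P_j).
\]
The sum is at most $\mu(P_i)$, so we may assume $\mu(X\cap P_i)<\mu(P_i)/4$.

Consider a line of $P_i$ in the split direction. Any two of its points in different children form a
violated pair. So the points of this line outside $X$ all lie in one child. Each side child has at most
half the mass of $P_i$. If the middle child also had at most half, $X$ would contain half of $P_i$.
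Hence the middle child has more than half the mass, and $X$ contains less than half of it.

On each line whose middle point is outside $X$, both sides lie in $X$. So $X$ has mass at least
$w(P_i)/2$ in the side children. Add the bound for $P_{i+1}$, which lies in the middle child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Give each internal node the size $\min\{1,w(P)/(4\eps)\}$. On each level, greedily form disjoint groups
of total size in $[1,2)$, until less than $1$ remains. A level of total size $s$ gives at least
$\lfloor s\rfloor/2$ groups. So there are at least $\Phi(\mu,4\eps)/2$ groups in all.

Each group $\cF$ has weight at least $4\eps$. By Lemma~\ref{lem:far}, $g_\cF$ has distance at least
$\eps$ from monotonicity. A nonempty set of $t$ leaves has at most $t-1$ internal nodes as lowest common
ancestors. The groups are disjoint, so the set distinguishes at most $t-1$ of the functions $g_\cF$.
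Apply Theorem~\ref{thm:frame} and Lemma~\ref{lem:red}.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
We have $L(x)\le5h(x)=5\ln(e+\eps n^d)$, so Theorem~\ref{thm:budget} gives the upper bound. The
$\Omega(\eps^{-1}\log(\eps n^d))$ lower bound for monotonicity is from~\cite{CS14,Bel18}, and
Lemma~\ref{lem:red} transfers it to every $\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Use the notation of \S\ref{sec:trunc}, with $\eps'=4\eps$ in place of $\eps$. Let
$V=\E\min\{S,D\}$. This is the total weight of the levels below $D$, so $D\eps'\le V\le D$. By stability
and~\eqref{eq:tail},
\[
\rho\Delta^*(\mu)\le\Delta^*(\mu')\le\E S'\le V+4D\eps'\le5V .
\]
So~\eqref{eq:phi} gives $\Phi(\mu,\eps')\ge D\ge\rho\Delta^*(\mu)/5$.

Each step into a side child at least halves the mass. Hence a search takes at most
$\log_2(2/\eps')\le\log_2(1/\eps)$ such steps at nodes with $w(P)>\eps'$, and these nodes have total
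weight at most $\log_2(1/\eps)$. By~\eqref{eq:phi},
\[
2\eps'\,\Phi(\mu,\eps')\ge V-\log_2(1/\eps)\ge\rho\Delta^*(\mu)/5-\log_2(1/\eps).
\]
Both assertions now follow from Theorem~\ref{thm:lb}.
\end{proof}

\end{document}
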